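\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathsf m}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\mathsf d}
\newcommand{\bd}{\bar{\mathsf d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\para}[1]{\medskip\emph{#1}.\quad}

\begin{document}
\title{Varadhan formula for local non-linear Dirichlet forms}
\author{Claude}
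\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the integral Varadhan formula holds for the gradient flow of every local, positively $2$-homogeneous non-linear Dirichlet form whose domain is a dense linear subspace. The form need not be even or differentiable, its domain need not be reflexive, and its energy may be singular with respect to the $\sigma$-finite reference measure. As consequences, the formula holds for heat flow on all metric measure spaces and on all measured Finsler manifolds. This solves the problems posed by Ohta and Suzuki. On Finsler manifolds we also obtain the pointwise Varadhan formula.
\end{abstract}
\maketitle

\section{Introduction}

\para{Aim}
For symmetric Dirichlet forms, locality alone forces the semigroup to have Gaussian short-time behaviour. Our purpose is to prove that this remains true when the form is not quadratic, as long as it scales like a quadratic form. Linearity of the semigroup, or of any auxiliary semigroup, turns out to be irrelevant.

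\para{Background}
Varadhan's formula \cite{Var} for the heat kernel of $\frac12\Delta$ reads
\begin{equation}\label{eq:V}
\lim_{t\downarrow0}t\log p_t(x,y)=-\frac12\dd(x,y)^2 .
\end{equation}
Norris \cite{Nor} proved it on Lipschitz Riemannian manifolds. In the absence of a kernel, one considers $\mathsf P_t(A,B):=\int_A\T_t\one_B\diff\m$ and asks whether
\begin{equation}\label{eq:IV}
\lim_{t\downarrow0}t\log\mathsf P_t(A,B)=-\frac12\bd(A,B)^2
\end{equation}
for an intrinsic distance $\bd$ between sets. Following work of Ram\'irez \cite{Ram}, this was established for all strongly local symmetric Dirichlet forms by Hino--Ram\'irez \cite{HR} (finite measure) and Ariyoshi--Hino \cite{AH} ($\sigma$-finite measure); see also \cite{ERS}.

The first non-linear result, and the closest to ours, is due to Ohta and Suzuki \cite{OSu}. They proved \eqref{eq:IV} on complete Finsler manifolds of finite measure whose uniform convexity and smoothness constants are finite. They also proved the upper estimate on infinitesimally strictly convex metric measure spaces. They left open the case of infinite measure, the lower estimate on metric measure spaces, and the removal of strict convexity. They also asked whether \eqref{eq:V} has a Finsler counterpart.

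\para{Main results}
Let $(X,\m)$ be a $\sigma$-finite measure space and $\E:L^2(\m)\to[0,\infty]$ a functional with domain $\F:=\{\E<\infty\}$. We assume the following.
\begin{itemize}
\item[(E1)] $\E$ is convex and lower semi-continuous, $\E(cf)=c^2\E(f)$ for $c>0$, and $\F$ is a dense linear subspace of $L^2(\m)$.
\item[(E2)] (\emph{Markov property}) For $f,g\in\F$ and $a\ge0$,
\[ \E\bigl(f\wedge(g+a)\bigr)+\E\bigl((f-a)\vee g\bigr)\le\E(f)+\E(g). \]
\item[(E3)] (\emph{Locality}) $\E(f+g)=\E(f)+\E(g)$ whenever $f,g\in\F$ and $(f-a)g=0$ a.e.\ for some $a\in\R$.
\end{itemize}
Condition (E2) says that $\E$ is a non-linear Dirichlet form in the sense of Cipriani--Grillo \cite{CG}; see \cite{BH,Puc} for equivalent formulations. For quadratic $\E$, (E3) is the usual strong locality \cite[\S I.5]{BoH}. Local non-linear forms have been studied in \cite{Bri,BDS}. We allow $\E(-f)\ne\E(f)$. The \emph{heat semigroup} $(\T_t)_{t\ge0}$ is the $L^2$-gradient flow of $\E/2$.

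The class of bounded ``$1$-Lipschitz'' functions can be described in terms of $\E$ and $\m$ alone. Let $\LL$ be the set of $\phi\in L^\infty(\m)$ such that
\begin{equation}\label{eq:L}
\E\bigl((\phi-a)^+\wedge g\bigr)\le\E(g)+\frac12\m(\{a<\phi<a+g\})\quad\text{for all }a\in\R,\ 0\le g\in\F .
\end{equation}
This means precisely that the energy measure of $\phi$ is bounded by $\m$ (Lemma~\ref{lm:L}). For sets $A,B$ of positive measure, put
\begin{align*}
\bd(A,B)&:=\sup_{\phi\in\LL}\Bigl\{\essinf_B\phi-\esssup_A\phi\Bigr\}\in[0,\infty],\\
\bd_B&:=\esssup\{-\phi:\phi\in\LL,\ \phi\ge0\text{ a.e.\ on }B\},
\end{align*}
where the second line is the essential supremum of a family of functions. Our class $\LL$ has the opposite sign to that of \cite{OSu}, and the resulting $\bd$ is the same.

\begin{thm}\label{t:main}
Assume {\rm(E1)--(E3)}. Let $f,g\in L^2(\m)\setminus\{0\}$ be nonnegative, and put $A:=\{g>0\}$, $B:=\{f>0\}$.
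\begin{enumerate}
\item[(i)] For all $t>0$, $\displaystyle\int g\,\T_tf\diff\m\le\|f\|_2\|g\|_2\exp\Bigl(-\frac{\bd(A,B)^2}{2t}\Bigr)$.
\item[(ii)] $\displaystyle\lim_{t\downarrow0}t\log\int g\,\T_tf\diff\m=-\frac12\bd(A,B)^2$.
\item[(iii)] As $t\downarrow0$, the $[-\infty,\infty]$-valued functions $-t\log\T_tf$ converge to $\bd_B^2/2$ in measure on every set of finite measure.
\end{enumerate}
In particular, \eqref{eq:IV} holds whenever $0<\m(A),\m(B)<\infty$.
\end{thm}

For quadratic forms this is the formula of \cite{HR,AH}. The theorem also covers non-linear forms with singular energy, such as the sum of a Finsler energy on a closed manifold and a Finsler energy of the trace on a closed hypersurface. The next two results treat the settings of \cite{OSu}. Supports of functions are essential supports.

\begin{cor}\label{c:mms}
Let $(X,\dd)$ be a complete separable metric space and $\m$ a fully supported Borel measure which is finite on bounded sets. Then Theorem~\ref{t:main} holds for the Cheeger energy, and
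\[ \LL=\{\phi\in W^{1,2}_{\loc}(X)\cap L^\infty(\m):|\mathrm D\phi|\le1\text{ a.e.}\}. \]
If every $\phi\in\LL$ has a $1$-Lipschitz representative, then $\bd(A,B)=\dd(\supp\one_A,\supp\one_B)$.
\end{cor}

\begin{thm}\label{t:Fin}
Let $(M,F)$ be a connected $C^\infty$-Finsler manifold with a positive $C^\infty$-measure $\m$, and let $f,g\in L^2(\m)\setminus\{0\}$ be nonnegative.
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{t\downarrow0}t\log\int g\,\T_tf\diff\m=-\frac12\dd(\supp g,\supp f)^2$.
\item[(ii)] $\displaystyle\lim_{t\downarrow0}t\log\T_tf(x)=-\frac12\dd(x,\supp f)^2$, locally uniformly in $x\in M$.
\item[(iii)] If $t_k\downarrow0$, $x_k\to x$, and $f_k\in L^2(\m)$ are probability densities whose supports shrink to a point $y$, then
\[ \lim_{k\to\infty}t_k\log\T_{t_k}f_k(x_k)=-\frac12\dd(x,y)^2 . \]
\end{enumerate}
\end{thm}

Here $M$ may be incomplete and of infinite measure, and its reversibility, convexity and smoothness constants may be infinite. Call $p_t(x,y)$ a \emph{heat kernel} if, for each $y$, it is a locally uniform limit in $(t,x)\in(0,\infty)\times M$ of functions $\T_tf_k(x)$ with $f_k$ as in (iii). Heat kernels exist, and \emph{every} heat kernel satisfies \eqref{eq:V} locally uniformly on $M\times M$; see Subsection~\ref{ss:Fin}.

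There are two difficulties in Theorem~\ref{t:main}. The first is that no differential calculus is given. We construct energy measures by cutting a function into thin horizontal slices and localising each slice. This is close in spirit to Sasaya's construction of $p$-energy measures \cite{Sas}, which folds the function instead and assumes evenness and Clarkson's inequalities.

The second difficulty is the lower estimate. As in \cite{Ram,HR,AH,OSu}, we study weak limits of time averages of $t\log\T_tf$. In those works the averaging is removed by testing against a linear semigroup, which is the source of the restrictions in \cite{OSu}. We test only against fixed functions. The resulting inequality gives both approximate monotonicity in time and a limiting Hamilton--Jacobi inequality. The latter is then integrated without the use of curves. The link between short-time asymptotics and Hamilton--Jacobi equations is classical; see \cite{EI}, and \cite{GTT} for RCD spaces.

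\para{The structure of the paper}
Section~\ref{s:pre} contains preliminaries. Energy measures are constructed in Section~\ref{s:em} and applied to $\bd_B$ in Section~\ref{s:max}. The upper and lower estimates occupy Sections~\ref{s:up} and~\ref{s:low}. Corollary~\ref{c:mms} and Theorem~\ref{t:Fin} are proved in Section~\ref{s:app}.

\section{Preliminaries}\label{s:pre}

Until Section~\ref{s:app} we assume (E1)--(E3), and we write $J:=2\E$.

\subsection{Heat semigroup}
We use the following facts from \cite[Chapter III]{Bre}. Each $\T_t$ is a contraction of $L^2(\m)$. The curve $u_t=\T_tf$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, where $\E(u_t)$ is finite and non-increasing. For a.e.\ $t$ we have $\partial_tu_t=\frac12\Delta u_t$, where $-\Delta u$ is the element of least norm in the subdifferential $\partial\E(u)$. Thus, for $u$ in the domain $D(\Delta)$,
\begin{equation}\label{eq:sub}
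2\int h\,\Delta u\diff\m\ge J(u)-J(u+h)\quad\text{for all }h\in L^2(\m).
\end{equation}
Homogeneity gives $\T_t(cf)=c\T_tf$ for $c\ge0$. If $u_t,v_t$ are two solutions and $w_t:=(u_t-v_t-a)^+$ with $a\ge0$, then \eqref{eq:sub} and (E2) yield
\[ \frac{\mathrm d}{\mathrm dt}\|w_t\|_2^2\le\E(u_t-w_t)+\E(v_t+w_t)-\E(u_t)-\E(v_t)\le0 . \]
This is the \emph{comparison principle}: $f\le g+a$ implies $\T_tf\le\T_tg+a$.

\subsection{Regular representation}
By (E1) and (E2), $\F$ is a vector lattice stable under $f\mapsto f\wedge a$ for $a\ge0$. Hence $\F_b:=\F\cap L^\infty(\m)$ is dense in $L^2(\m)$. Add an atom $\partial$ to $X$, extend the elements of $\F_b$ by $0$ at $\partial$, and put
\[ \C:=\F_b+\R\one,\qquad J(f+c):=J(f)\quad(f\in\F_b,\ c\in\R). \]
Then $\C$ is a vector lattice, whose positive cone we denote by $\C_+$. For $f,g\in\C$, (E2) and (E3) become
\begin{gather}
J(f\wedge g)+J(f\vee g)\le J(f)+J(g),\label{eq:J2}\\
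J(f+g)=J(f)+J(g)\quad\text{if }fg=0.\label{eq:J3}
\end{gather}
In particular $J(f)=J(f\wedge a)+J(f\vee a)$ for $a\in\R$. Applying this to $f\wedge(h+a)$, we get
\begin{equation}\label{eq:slice}
J\bigl((f-a)^+\wedge h\bigr)=J\bigl(f\wedge(h+a)\bigr)-J(f\wedge a)\quad\text{for }h\in\C_+ .
\end{equation}
We say that $f_n\to f$ \emph{in $\C$} if the $f_n$ are uniformly bounded, $f_n(\partial)\to f(\partial)$, and $f_n-f_n(\partial)\to f-f(\partial)$ in $L^2(\m)$. For this convergence $J$ is lower semi-continuous, and the lattice operations are continuous by dominated convergence.

We now topologise $X$ as in Fukushima's regular representation \cite{Fuk}. By Kakutani's theorem, the uniform closure of $\C$ is isomorphic, as a Banach lattice with unit, to $C(K)$ for a compact Hausdorff space $K$. Evaluation at $\partial$ defines a point of $K$, denoted again by $\partial$.

Every element of $C_c(K\setminus\{\partial\})$ is dominated by $(g-1)^+$ for some $g\in\F_b$, and is therefore $\m$-integrable. Integration thus defines a fully supported Radon measure $\hat\m$ on $K\setminus\{\partial\}$. We take it to be inner regular, so that locally negligible sets are negligible. The identification of functions commutes with composition by continuous maps. It extends to an isometry $L^2(\hat\m)\to L^2(\m)$, which is onto since $\F_b$ is dense. This isometry commutes with the lattice operations and with truncations, so it is induced by an isomorphism of measure algebras.

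Theorem~\ref{t:main} is invariant under such isomorphisms. We therefore assume from now on that
\[ X=K\setminus\{\partial\},\qquad\m=\hat\m,\qquad\C\subset C(K)\text{ is uniformly dense}. \]
By density and truncation, $\C$ contains a \emph{cut-off function} with values in $[0,1]$ which equals $1$ near a given compact set and is supported in a given neighbourhood of it. Put $\F_c:=\F_b\cap C_c(X)$. Note that $(g-c)^+\in\F_c$ for $g\in\F_b$ and $c>0$.

\section{Energy measures}\label{s:em}

For $f\in\C$, $h\in\C_+$, $\eta>0$ and $R\ge\|f\|_\infty+\eta\|h\|_\infty$, set
\[ S_\eta(f,h):=\frac1\eta\int_{-R}^RJ\bigl((f-a)^+\wedge\eta h\bigr)\diff a . \]
The integrand is bounded and lower semi-continuous in $a$. Outside $[-R,R]$ it equals $0$ or $\eta^2J(h)$, so a change of $R$ affects $S_\eta$ only by $O(\eta)$.

Given finitely many of the measures $\Gamma_f$ below, we choose a measure $\nu$ with respect to which they are absolutely continuous, and write $N(f):=(\mathrm d\Gamma_f/\mathrm d\nu)^{1/2}$. The inequalities in (d) and (e) do not depend on this choice. We also write $\Gamma_f(h):=\int h\diff\Gamma_f$.

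\begin{prop}\label{p:em}
There are finite Radon measures $\Gamma_f$ on $K$, $f\in\C$, with $\Gamma_f(K)=J(f)$ and
\begin{equation}\label{eq:app}
0\le S_\eta(f,h)-\Gamma_f(h)\le2R\eta J(h)\quad\text{for all }h\in\C_+ .
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(a)] $\Gamma_{cf}=c^2\Gamma_f$ for $c\ge0$.
\item[(b)] If $f_n\to f$ in $\C$, then $\Gamma_f(h)\le\liminf_n\Gamma_{f_n}(h)$ for $h\in\C_+$.
\item[(c)] $\Gamma_f=\Gamma_g$ on $\{f=g+c\}$ for every $c\in\R$.
\item[(d)] $N(f+g)\le N(f)+N(g)$. In particular, $f\mapsto\Gamma_f(h)$ is convex for $h\in\C_+$.
\item[(e)] Let $\Phi$ be a $C^1$-function with $\partial_1\Phi,\partial_2\Phi\ge0$ on a compact rectangle $Q$ containing the range of $(f,g)$. Then $\Phi(f,g)\in\C$ and
\[ N\bigl(\Phi(f,g)\bigr)\le\partial_1\Phi(f,g)N(f)+\partial_2\Phi(f,g)N(g). \]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction.} Let $S(f,h)$ be the limit of $S_{1/n}(f,h)$ along a fixed free ultrafilter. For $h,k\in\C_+$ we have:
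\begin{enumerate}
\item[(1)] $S(f,h)\le S(f,k)$ if $h\le k$;
\item[(2)] $S(f,h\vee k)\le S(f,h)+S(f,k)$, with equality if $hk=0$;
\item[(3)] $S(f,c)=cJ(f)$ for constants $c\ge0$;
\item[(4)] $S(f\wedge g,h)+S(f\vee g,h)\le S(f,h)+S(g,h)$;
\item[(5)] $S(f,h)=S(g,h)$ if $f-g$ is constant on $\{h>0\}$.
\end{enumerate}
Indeed, put $s:=(f-a)^+$. If $h\le k$, then \eqref{eq:J2} gives
\[ J(s\wedge\eta h)=J\bigl((s\wedge\eta k)\wedge\eta h\bigr)\le J(s\wedge\eta k)+\eta^2J(h), \]
whence (1). Properties (2) and (4) follow from \eqref{eq:J2}, \eqref{eq:J3} and the distributive laws. Integrating \eqref{eq:slice} in $a$ gives (3), and a translation in $a$ gives (5).

For compact $C\subset K$, put $\gamma_f(C):=\inf\{S(f,h):h\in\C,\ h\ge\one_C\}$. By (1), we may replace $h$ by its minimum with a cut-off function, and so assume that $h$ is supported in any given neighbourhood of $C$. Hence, by (1)--(3), $\gamma_f$ is monotone, subadditive, and additive on disjoint compact sets, and $\gamma_f(K)=J(f)$. Such a content generates a Radon measure $\Gamma_f$ with $\Gamma_f(U)=\sup_{C\subset U}\gamma_f(C)$ for open $U$; see \cite[\S53]{Hal}.

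By (5), $\Gamma_f=\Gamma_g$ on each open set on which $f-g$ is constant. The infimum and supremum above are over directed families, so (4) yields $\Gamma_{f\wedge g}+\Gamma_{f\vee g}\le\Gamma_f+\Gamma_g$. For all but countably many $c$, the set $\{f=g+c\}$ is $(\Gamma_f+\Gamma_g)$-null, and then
\begin{equation}\label{eq:gen}
\begin{split}
\Gamma_{f\wedge(g+c)}&=\one_{\{f<g+c\}}\Gamma_f+\one_{\{f>g+c\}}\Gamma_g,\\
\Gamma_{f\vee(g+c)}&=\one_{\{f<g+c\}}\Gamma_g+\one_{\{f>g+c\}}\Gamma_f .
\end{split}
\end{equation}

\emph{Step 2: \eqref{eq:app}, {\rm(a)} and {\rm(b)}.} By \eqref{eq:slice}, \eqref{eq:gen} and $\Gamma_0=0$, we have for a.e.\ $a$
\[ J\bigl((f-a)^+\wedge\eta h\bigr)=\Gamma_f(\{a<f<a+\eta h\})+\Gamma_{\eta h}(\{f>a+\eta h\}). \]
The integral over $[-R,R]$ of the first term on the right is $\eta\Gamma_f(h)$. The second term lies between $0$ and $\eta^2J(h)$. This proves \eqref{eq:app}.

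For $c>0$ we have $S_\eta(cf,h)=c^2S_{\eta/c}(f,h)$ after rescaling $R$, which gives (a). By Fatou's lemma, $S_\eta(\cdot,h)$ is lower semi-continuous. The error in \eqref{eq:app} is uniform over uniformly bounded $f$, so (b) follows.

\emph{Step 3: {\rm(c)}.} Adding a constant does not change $\Gamma_g$, so we need only consider the set $\{f=g\}$. Let $c\downarrow0$ in \eqref{eq:gen} and use (b). Since $\C_+$ is dense in the positive cone of $C(K)$, we obtain
\[ \Gamma_{f\wedge g}\le\Gamma_f\quad\text{and}\quad\Gamma_{f\vee g}\le\Gamma_g\quad\text{on }\{f=g\}. \]
If $g\le f$, these two inequalities say that $\Gamma_f=\Gamma_g$ on $\{f=g\}$. In general, apply this special case to the pairs $(f,f\wedge g)$ and $(g,f\wedge g)$.

\emph{Step 4: {\rm(d)}.} We adapt the zigzag argument by which lower semi-continuity implies convexity in the calculus of variations. We may assume $f,g\in\F_b$. Put
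\[ w^\pm_\eta:=\frac12\bigl(f+g\pm\operatorname{dist}(f-g,\eta\mathbb Z)\bigr)\in\F_b . \]
The space $K$ is covered by finitely many closed sets on each of which $(w^+_\eta,w^-_\eta)$ equals $(f,g)$ or $(g,f)$ up to additive constants. Thus $\Gamma_{w_\eta^+}+\Gamma_{w_\eta^-}=\Gamma_f+\Gamma_g$ by (c). Since $w^\pm_\eta\to(f+g)/2$ in $\C$ as $\eta\to0$, (b) gives $2\Gamma_{(f+g)/2}\le\Gamma_f+\Gamma_g$. Iterating and using (a), we find
\[ \Gamma_{f+g}\le s^{-1}\Gamma_f+(1-s)^{-1}\Gamma_g\quad\text{for all dyadic }s\in(0,1). \]
Pointwise optimisation in $s$ proves (d).

\emph{Step 5: {\rm(e)}.} Put $L_i:=\max_Q\partial_i\Phi$. For $x\in Q$,
\[ \Phi(x)=\min_{y\in Q}\bigl\{\Phi(y)+L_1(x_1-y_1)^++L_2(x_2-y_2)^+\bigr\}. \]
Restricting $y$ to finite sets which increase to a dense set, we obtain equi-Lipschitz functions $\Phi_n$ converging uniformly to $\Phi$. On each of finitely many closed sets covering $K$, the function $\Phi_n(f,g)\in\C$ equals $0$, $L_1f$, $L_2g$ or $L_1f+L_2g$ up to a constant. Hence, by (a), (c) and (d),
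\begin{equation}\label{eq:Li}
N\bigl(\Phi_n(f,g)\bigr)\le L_1N(f)+L_2N(g).
\end{equation}
After subtracting the values at $\partial$, we have $\Phi_n(f,g)\to\Phi(f,g)$ in $L^2(\m)$ by dominated convergence. Therefore $\Phi(f,g)\in\C$, and \eqref{eq:Li} holds for $\Phi$ by (b).

Now let $Q'\subset Q$ be a closed subrectangle, and apply this result to the truncations of $f,g$ with values in $Q'$. By (c), \eqref{eq:Li} holds for $\Phi$ on $\{(f,g)\in Q'\}$ with $L_i=\max_{Q'}\partial_i\Phi$. Subdividing $Q$ more and more finely completes the proof.
\end{proof}

Let $\F_{\loc}$ be the space of bounded continuous functions on $X$ which agree near each compact set with an element of $\C$. By (c), each $f\in\F_{\loc}$ has a Radon measure $\Gamma_f$ on $X$, and (a), (c), (d), (e) hold for these measures as well. Since $\m$ has full support, an element of $L^\infty(\m)$ that agrees a.e.\ near each compact set with an element of $\C$ has a version in $\F_{\loc}$.

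For $R>0$, the set
\[ \F^R:=\{f\in\F:\|f\|_\infty\le R,\ J(f)\le R\} \]
is closed and convex in $L^2(\m)$. By (b) and (d), the map $f\mapsto\Gamma_f(h)$ with $h\in\C_+$ is convex and lower semi-continuous on $\F^R$. It is therefore weakly lower semi-continuous and satisfies Jensen's inequality there. This fact will replace the reflexivity of $\F$.

\begin{lem}\label{lm:cl}
Let $f_n\in\F_{\loc}$ be uniformly bounded and converge to $f$ weakly$^*$ in $L^\infty(\m)$. Suppose that $G\in L^\infty(\m)$ satisfies
\[ \limsup_{n\to\infty}\Gamma_{f_n}(k^2)\le\int k^2G\diff\m\quad\text{for all }0\le k\in\F_c . \]
Then $f\in\F_{\loc}$ and $\Gamma_f\le G\m$.
\end{lem}

\begin{proof}
Adding a constant, we may assume $f_n\ge0$. For a cut-off function $\chi\in\F_c$, (e) gives
\[ J(\chi f_n)\le2\Gamma_{f_n}(\chi^2)+2\|f_n\|_\infty^2J(\chi). \]
Thus the functions $\chi f_n$ lie in some $\F^R$. They converge weakly in $L^2(\m)$ to $\chi f$, so $\chi f\in\F^R$. Hence $f\in\F_{\loc}$. Taking $\chi=1$ near $\supp k$, we get $\Gamma_f(k^2)\le\liminf_n\Gamma_{f_n}(k^2)$. Every nonnegative element of $C_c(X)$ is a uniform limit of functions $k^2$ with supports in a fixed compact set, and the claim follows.
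\end{proof}

\section{Maximal functions}\label{s:max}

\begin{lem}\label{lm:L}
We have $\LL=\{\phi\in\F_{\loc}:\Gamma_\phi\le\m\}$.
\end{lem}

\begin{proof}
Let $\phi\in\LL$. In \eqref{eq:L}, take $a=-\|\phi\|_\infty$ and $g=2\|\phi\|_\infty\chi$ for a cut-off function $\chi\in\F_c$. Then $(\phi-a)\wedge g$ belongs to $\F_b$ and equals $\phi-a$ on $\{\chi=1\}$, so $\phi\in\F_{\loc}$. Next, take $g=\eta h$ with $0\le h\in\F_c$ and integrate in $a$. This gives
\[ S_\eta(\phi,h)\le2R\eta J(h)+\int h\diff\m . \]
Letting $\eta\to0$ in \eqref{eq:app}, we obtain $\Gamma_\phi\le\m$.

Conversely, let $\phi\in\F_{\loc}$ with $\Gamma_\phi\le\m$. The function $(\phi-a)^+\wedge g$ equals $\phi-a$ on $\{a<\phi<a+g\}$, and equals $g$ or $0$ elsewhere. Thus \eqref{eq:L} follows from (c) when $g\in\F_c$. For general $g$, use $g_n:=(g\wedge n-n^{-1})^+\in\F_c$. We have $g_n\le g$ and $\E(g_n)\le\E(g)$, so lower semi-continuity gives \eqref{eq:L}.
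\end{proof}

\begin{prop}\label{p:max}
Let $\m(A),\m(B)>0$. Then $\bd_B\ge0$, $\bd_B=0$ a.e.\ on $B$, and $-(\bd_B\wedge r)\in\LL$ for all $r\ge0$. Moreover,
\[ \bd(A,B)=\essinf_A\bd_B . \]
\end{prop}

\begin{proof}
By Lemma~\ref{lm:L} and (c), $\LL$ contains the constants and is stable under $\wedge$, $\vee$ and the addition of constants. By Lemma~\ref{lm:cl}, it is stable under bounded a.e.\ convergence. The essential supremum defining $\bd_B$ is attained by a countable subfamily, and the first assertions follow.

The choice $\phi=-(\bd_B\wedge r)$ with $r\to\infty$ gives $\bd(A,B)\ge\essinf_A\bd_B$. The reverse inequality holds since $\essinf_B\phi-\phi\le\bd_B$ a.e.\ for every $\phi\in\LL$.
\end{proof}

\section{Upper estimate}\label{s:up}

We use Davies' method of exponential weights \cite{Dav}, which was applied to Finsler heat flow in \cite{OSt,OSu}. The one-sided inequality \eqref{eq:sub} takes the place of integration by parts, so no strict convexity is needed.

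\begin{lem}\label{lm:dav}
Let $\phi\in\LL$, $\lambda\ge0$ and $\omega:=e^{-2\lambda\phi}$. For bounded nonnegative $u\in D(\Delta)$,
\[ \int\omega u\,\Delta u\diff\m\le\lambda^2\int\omega u^2\diff\m . \]
\end{lem}

\begin{proof}
Let $s>0$ satisfy $s e^{2\lambda\|\phi\|_\infty}\le1$, and put $u_n:=(u-n^{-1})^+\in\F_c$. The function $x(1-se^{-2\lambda y})$ is non-decreasing in both variables for $x\ge0$ and $|y|\le\|\phi\|_\infty$. Hence, by (e),
\[ N\bigl(u_n(1-s\omega)\bigr)\le(1-s\omega)N(u_n)+s\omega\cdot2\lambda u_nN(\phi). \]
For $\sigma\in[0,1]$, the Cauchy--Schwarz inequality gives $((1-\sigma)a+\sigma b)^2\le a^2+\frac{\sigma}{2-\sigma}b^2$. Using this with $\sigma=s\omega$, together with $\Gamma_\phi\le\m$ and $J(u_n)\le J(u)$, we get
\[ J\bigl(u_n(1-s\omega)\bigr)\le J(u)+\int\frac{4s\lambda^2\omega u^2}{2-s\omega}\diff\m . \]
By lower semi-continuity the same bound holds for $J(u(1-s\omega))$. Now apply \eqref{eq:sub} with $h=-s\omega u$, divide by $2s$, and let $s\downarrow0$.
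\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(i)}]
Replacing $f$ by $f\wedge n$ and letting $n\to\infty$, we may assume that $f$ is bounded. Take a finite $r\in[0,\bd(A,B)]$ and $\phi:=-(\bd_B\wedge r)$. By Proposition~\ref{p:max}, $\omega=1$ a.e.\ on $B$ and $\omega=e^{2\lambda r}$ a.e.\ on $A$. Lemma~\ref{lm:dav} shows that $e^{-\lambda^2t}\int\omega(\T_tf)^2\diff\m$ is non-increasing in $t$. Therefore
\[ \int g\,\T_tf\diff\m\le e^{-\lambda r}\|g\|_2\|\sqrt\omega\,\T_tf\|_2\le e^{-\lambda r+\lambda^2t/2}\|g\|_2\|f\|_2 . \]
Choose $\lambda=r/t$ and let $r\uparrow\bd(A,B)$.
\end{proof}

\section{Lower estimate}\label{s:low}

\subsection{Outline of the proof}
Put $u_t:=\T_tf$ and $B:=\{f>0\}$. The rest of Theorem~\ref{t:main} is a consequence of the following estimate.

\begin{prop}\label{p:low}
Suppose $0\le f\le1$. For $L>0$ and $\m(D)<\infty$,
\begin{equation}\label{eq:low}
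\liminf_{t\downarrow0}\int_Dt\log(u_t+e^{-L/t})\diff\m\ge-\int_D\Bigl(\frac{\bd_B^2}2\wedge L\Bigr)\diff\m .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(ii), (iii)}]
Let $\m(D)<\infty$ and $\ell:=(\bd_B^2/2)\wedge L$. For $r\ge0$ and $\kappa>0$, part (i), Proposition~\ref{p:max} and Chebyshev's inequality give
\[ \m\bigl(D\cap\{\bd_B\ge r\}\cap\{t\log u_t>\kappa-r^2/2\}\bigr)\le\|f\|_2\sqrt{\m(D)}\,e^{-\kappa/t}. \]
Using finitely many values of $r$, we deduce that
\begin{equation}\label{eq:plus}
(t\log u_t+\ell)^+\to0\quad\text{in measure on }D .
\end{equation}
Suppose first that $f\le1$. The functions $z_t:=t\log(u_t+e^{-L/t})+\ell$ are uniformly bounded for $t\le1$, and they differ from $(t\log u_t)\vee(-L)+\ell$ by at most $t\log2$. Thus $z_t^+\to0$ in $L^1(D)$ by \eqref{eq:plus}. Since $\liminf_{t\downarrow0}\int_Dz_t\diff\m\ge0$ by \eqref{eq:low}, we conclude that $z_t\to0$ in $L^1(D)$. As $L$ is arbitrary, (iii) follows. For general $f$, combine this case and $\T_tf\ge\T_t(f\wedge1)$ with \eqref{eq:plus}.

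For (ii), only the lower bound remains. Let $\bd(A,B)<r<\infty$. By Proposition~\ref{p:max}, the set $D:=\{g\ge c\}\cap\{\bd_B<r\}$ has finite positive measure for some $c>0$. By (iii), for small $t$ we have $u_t\ge e^{-r^2/2t}$ on at least half of $D$. Hence $\int gu_t\diff\m\ge\frac c2\m(D)e^{-r^2/2t}$, which proves (ii).
\end{proof}

We prove Proposition~\ref{p:low} in the next three subsections.

\subsection{Uniform bounds}
We first establish a version of Moser's logarithmic estimate \cite{Mos}.

\begin{lem}\label{lm:log}
Let $u\in D(\Delta)$ with $0\le u\le1$. For $\delta>0$, $\e\in(0,1)$ and $0\le k\in\F_c$,
\[ (1-\e)\Gamma_{\log(u+\delta)}(k^2)\le\int\frac{k^2\Delta u}{u+\delta}\diff\m+\frac{J(k)}\e . \]
\end{lem}

\begin{proof}
Put $w:=u+\delta$. For small $s>0$, the function $x+sy^2/(x+\delta)$ is non-decreasing in both variables on $[0,1]\times[0,\|k\|_\infty]$. Hence, by (e),
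\[ N\Bigl(u+\frac{sk^2}w\Bigr)\le\Bigl(1-\frac{sk^2}{w^2}\Bigr)N(u)+\frac{2sk}wN(k). \]
Square this inequality and integrate it against $\nu$. Then apply \eqref{eq:sub} with $h=sk^2/w$, divide by $2s$, and let $s\downarrow0$. We obtain
\begin{align*}
\int\frac{k^2\Delta u}w\diff\m&\ge\int\Bigl(\frac{k^2N(u)^2}{w^2}-\frac{2kN(u)N(k)}w\Bigr)\diff\nu\\
&\ge(1-\e)\int\frac{k^2N(u)^2}{w^2}\diff\nu-\frac{J(k)}\e .
\end{align*}
Finally, $N(\log w)\le N(u)/w$ by (e).
\end{proof}

Let $f$ and $L$ be as in Proposition~\ref{p:low}. For $\e\in(0,1)$ and $t>0$, define
\[ v^\e_t:=\e\log(u_{\e t}+e^{-L/\e}),\qquad\text{so that}\quad-L\le v_t^\e\le\e\log2 . \]
Note that $v_t^\e+L=\e\log(1+e^{L/\e}u_{\e t})\in\F_b$. For fixed $\e$, this is a locally Lipschitz curve in $L^2(\m)$ with locally bounded energy on $(0,\infty)$, and
\[ \partial_tv_t^\e=\frac{\e^2}2\frac{\Delta u_{\e t}}{u_{\e t}+e^{-L/\e}} . \]
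Multiplying the inequality of Lemma~\ref{lm:log} by $\e^2$, we get, for a.e.\ $t$,
\begin{equation}\label{eq:key}
(1-\e)\Gamma_{v^\e_t}(k^2)\le2\frac{\mathrm d}{\mathrm dt}\int k^2v_t^\e\diff\m+\e J(k).
\end{equation}
The left-hand side is nonnegative. Consequently,
\begin{equation}\label{eq:mono}
\int k^2v_1^\e\diff\m\ge\int k^2v_s^\e\diff\m-\frac\e2J(k)\quad\text{for }0<s\le1 .
\end{equation}
This inequality replaces the Tauberian argument of \cite{HR,AH,OSu}.

\subsection{A Hopf--Lax inequality}
The idea of the next lemma is that the time spent by $V_t(x)$ above the line $-\lambda^2t/2$ is a $\lambda^{-1}$-Lipschitz function of $x$.

\begin{lem}\label{lm:HL}
Let $t\mapsto V_t$ be a $C^1$-curve from $[0,T]$ to $L^\infty(\m)$. Suppose that, for every $t$,
\[ V_t\in\F_{\loc},\qquad\Gamma_{V_t}\le2(\partial_tV_t)\,\m,\qquad V_t=0\ \text{ a.e.\ on }B . \]
Then $V_T\ge-\bd_B^2/(2T)$ a.e.
\end{lem}

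\begin{proof}
The hypothesis implies $\partial_tV_t\ge0$ and allows us to take $\nu=\m$. Fix $\lambda,\kappa>0$ and a smooth non-decreasing function $\theta$ with $\theta=0$ on $(-\infty,-\kappa]$ and $\theta=1$ on $[0,\infty)$. Put
\[ g_t:=\theta\Bigl(V_t+\frac{\lambda^2t}2\Bigr),\qquad\psi:=\lambda\int_0^Tg_t\diff t . \]
Since $\lambda\sqrt{2b}\le b+\lambda^2/2$ for $b\ge0$, (e) gives
\[ \lambda N(g_t)\le\theta'\Bigl(V_t+\frac{\lambda^2t}2\Bigr)\Bigl(\partial_tV_t+\frac{\lambda^2}2\Bigr)=\partial_tg_t . \]
By (a) and (d), the Riemann sums $\psi_n:=\frac{\lambda T}n\sum_{j=1}^ng_{jT/n}$ satisfy
\[ N(\psi_n)\le\frac Tn\sum_{j=1}^n\partial_tg_t\big|_{t=jT/n}. \]
The right-hand side converges in $L^\infty(\m)$ to $g_T-g_0\le1$, and $\psi_n\to\psi$ in $L^\infty(\m)$. Lemmas~\ref{lm:cl} and~\ref{lm:L} show that $\psi\in\LL$. Since $\psi=\lambda T$ a.e.\ on $B$, the definition of $\bd_B$ gives $\lambda T-\psi\le\bd_B$ a.e.

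By monotonicity in $t$, we have $\psi=0$ a.e.\ on $\{V_T+\lambda^2T/2\le-\kappa\}$. Therefore $V_T>-\lambda^2T/2-\kappa$ a.e.\ on $\{\bd_B<\lambda T\}$. Letting $\lambda$ and $\kappa$ run over the positive rationals proves the lemma.
\end{proof}

\subsection{Limit functions}
\begin{proof}[Proof of Proposition~\ref{p:low}]
The integrand on the left of \eqref{eq:low} at $t=\e$ is $v_1^\e$. Choose a sequence $\e\to0$ realising the lower limit. After passing to a subsequence, $v^\e$ converges weakly$^*$ in $L^\infty((0,\infty)\times X)$ to some $v\ge-L$; for this, use weak compactness in $L^2$ of an equivalent finite measure. All limits in $\e$ below are along this subsequence.

For each $s>0$ we have $u_{\e s}\to f$ in $L^2(\m)$. Hence $v^\e_s\to0$ in measure on subsets of $B$ of finite measure, and so $v=0$ a.e.\ on $(0,\infty)\times B$.

Fix $\tau\in(0,1)$ and a probability density $\rho\in C_c^\infty((0,\tau))$. For $t\ge0$, put
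\[ V_t^\e:=\int\rho(s-t)v_s^\e\diff s,\qquad V_t:=\int\rho(s-t)v_s\diff s . \]
The curve $t\mapsto V_t$ is smooth in $L^\infty(\m)$. For every $t$, we have $V_t^\e\to V_t$ and $\partial_tV_t^\e\to\partial_tV_t$ weakly$^*$.

For fixed $\e$ and $t$, the functions $v^\e_s+L$ with $s-t\in\supp\rho$ lie in one set $\F^R$. Thus $V_t^\e+L\in\F^R$, and Jensen's inequality and \eqref{eq:key} give
\[ (1-\e)\Gamma_{V_t^\e}(k^2)\le2\int k^2\,\partial_tV_t^\e\diff\m+\e J(k). \]
By Lemma~\ref{lm:cl}, $V_t\in\F_{\loc}$ and $\Gamma_{V_t}\le2(\partial_tV_t)\,\m$. Hence Lemma~\ref{lm:HL} applies with $T=1-\tau$.

The function $V^\e_{1-\tau}$ is an average of the $v_s^\e$ with $s<1$. We therefore deduce from \eqref{eq:mono} that
\[ \liminf_{\e\to0}\int k^2v_1^\e\diff\m\ge\int k^2V_{1-\tau}\diff\m\ge-\int k^2\Bigl(\frac{\bd_B^2}{2(1-\tau)}\wedge L\Bigr)\diff\m . \]
Let $\tau\to0$, and then let $k\to\one_D$ in $L^2(\m)$. Since $k^2\to\one_D$ in $L^1(\m)$ and the $v_1^\e$ are uniformly bounded, \eqref{eq:low} follows.
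\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Applications}\label{s:app}

In this section we return to the original topology of the space under consideration.

\subsection{Nonsmooth case}\label{ss:mms}
\begin{proof}[Proof of Corollary~\ref{c:mms}]
We recall the following from \cite[Section 4]{AGS}. The Cheeger energy $\E(f)=\frac12\int|\mathrm Df|^2\diff\m$ satisfies (E1), and its domain $W^{1,2}(X)$ is stable under Lipschitz compositions fixing $0$. Moreover, $|\mathrm Df|=|\mathrm Dg|$ a.e.\ on $\{f-g=c\}$ for each $c\in\R$. This locality implies (E2) and (E3).

Let $\phi\in\LL$. Taking for $g$ in \eqref{eq:L} a large multiple of a Lipschitz cut-off function, we see that $\phi\in W^{1,2}_{\loc}(X)$. For a nonnegative Lipschitz function $h$ with bounded support, locality and \eqref{eq:L} give
\[ \int_{\{a<\phi<a+\eta h\}}|\mathrm D\phi|^2\diff\m\le2\eta^2\E(h)+\m(\{a<\phi<a+\eta h\}). \]
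Integrate in $a$ over a large bounded interval, divide by $\eta$, and let $\eta\to0$. We obtain $\int h|\mathrm D\phi|^2\diff\m\le\int h\diff\m$, that is, $|\mathrm D\phi|\le1$ a.e.

Conversely, if $|\mathrm D\phi|\le1$, then locality gives \eqref{eq:L} for $g$ with bounded support. For general $g$, take $1$-Lipschitz cut-off functions $\chi_n$ equal to $1$ on balls exhausting $X$. Then $\chi_ng\le g$ and $\chi_ng\to g$ in $W^{1,2}(X)$, so \eqref{eq:L} follows by lower semi-continuity.

Finally, $-(\dd(\cdot,\supp\one_B)\wedge r)\in\LL$ shows that $\bd(A,B)\ge\dd(\supp\one_A,\supp\one_B)$. If $\phi$ is $1$-Lipschitz, $x\in\supp\one_A$ and $y\in\supp\one_B$, then
\begin{equation}\label{eq:StL}
\essinf_B\phi-\esssup_A\phi\le\phi(y)-\phi(x)\le\dd(x,y).
\end{equation}
This gives the reverse inequality under the stated assumption.
\end{proof}

\subsection{Finsler case}\label{ss:Fin}
We refer to \cite{Oht} for the notation of Finsler geometry, and put $n:=\dim M$. Heat flow on $M$ is the gradient flow of $\E/2$, where $\E$ is the $L^2$-lower semi-continuous envelope of $\frac12\int F^*(\mathrm df)^2\diff\m$ on $C_c^\infty(M)$. When the reversibility constant is finite, this is the heat flow considered in \cite{OSt,OSu}. In general the domain of $\E$ need not be linear, so we argue by exhaustion.

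Let $\Omega_j\uparrow M$ be relatively compact connected open sets. The energy $\E_j$ with domain $H_0^1(\Omega_j)$ satisfies (E1)--(E3) on $L^2(\Omega_j)$. Denote its semigroup by $\T^j_t$, and extend functions by zero outside $\Omega_j$. The $\E_j$ decrease, and hence converge to $\E$ in the sense of Mosco. Therefore $\T^j_t(f\one_{\Omega_j})\to\T_tf$ in $L^2(\m)$; see \cite[Chapter 3]{Att}. For $f\ge0$ the convergence is increasing, by the computation that proves the comparison principle. We also have $\int\T_t^jf\diff\m\le\int f\diff\m$, as one sees by testing the equation with $(\T_t^jf/\eta)\wedge1$ and letting $\eta\to0$.

\begin{proof}[Proof of Theorem~\ref{t:Fin}\,{\rm(i)}]
As in Subsection~\ref{ss:mms}, the class $\LL$ of $\E_j$ consists of the bounded $\phi\in H^1_{\loc}(\Omega_j)$ with $F^*(\mathrm d\phi)\le1$ a.e. These functions are locally Lipschitz and satisfy $\phi(y)-\phi(x)\le\dd_j(x,y)$, where $\dd_j$ is the distance of $(\Omega_j,F)$.

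Fix $x\in\supp g$ and $y\in\supp f$. For large $j$, the intrinsic distance of $\E_j$ from $\{g>0\}\cap\Omega_j$ to $\{f>0\}\cap\Omega_j$ is at most $\dd_j(x,y)$, as in \eqref{eq:StL}. It is at least $\dd(\supp g,\supp f)$, as the functions $-(\dd(\cdot,\supp f)\wedge r)$ show. Theorem~\ref{t:main}\,(i) for $\T^j_t$ thus gives an upper bound independent of $j$, which passes to $\T_t$. Theorem~\ref{t:main}\,(ii) and $\T_tf\ge\T_t^j(f\one_{\Omega_j})$ give
\[ \liminf_{t\downarrow0}t\log\int g\,\T_tf\diff\m\ge-\frac12\dd_j(x,y)^2 . \]
Since $\dd_j(x,y)\downarrow\dd(x,y)$, the assertion follows.
\end{proof}

To pass to pointwise statements we use the Harnack inequality, as was done in the linear case in \cite{Nor,ERS}. Around any point there are coordinates in which $\m$ is the Lebesgue measure: replace $x^1$ by the integral of the density with respect to $x^1$. In a relatively compact chart of this kind, and for large $j$, the function $u=\T^j_tf$ is a weak solution of a linear equation
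\[ \partial_tu=\tfrac12\operatorname{div}(a\nabla u),\qquad a=\bigl(g^*_{ik}(\mathrm du)\bigr). \]
Here $\operatorname{div}$ and $\nabla$ are Euclidean, and $a$ is the identity where $\mathrm du=0$. The matrix $a$ is symmetric, measurable and uniformly elliptic, with constants depending only on the chart.

For such equations on $(0,T)\times V$, weak solutions satisfy interior H\"older estimates. Moreover, for each ball $U\Subset V$, nonnegative solutions satisfy
\begin{equation}\label{eq:H}
u_s(z)\le u_t(z')\exp\Bigl(C\Bigl(\frac{|z-z'|^2}{t-s}+\frac ts\Bigr)\Bigr)\quad\text{for }z,z'\in U,\ 0<s<t<T,
\end{equation}
where $C$ depends only on $U,V,T$ and the ellipticity constants; see \cite{Mos,AS}. It follows that, for $f\ge0$, the convergence to $\T_tf$ is locally uniform on $(0,\infty)\times M$. Thus $\T_tf$ is continuous there and satisfies \eqref{eq:H}. Taking $t=2s$ and averaging over $z'\in U$ with $|z-z'|<\sqrt s$, we also obtain
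\begin{equation}\label{eq:ultra}
\T_sf\le C's^{-n/2}\|f\|_1\quad\text{on }U,\quad0<s\le1 .
\end{equation}
Below, $U_r$ is the coordinate ball of small radius $r$ about the centre of a fixed chart, and $C$ denotes constants independent of $r$.

\begin{proof}[Proof of Theorem~\ref{t:Fin}\,{\rm(ii)}]
Let $t_k\downarrow0$ and $x_k\to x$, and centre the chart at $x$. By \eqref{eq:H}, for $z\in U_r$ and $t\le1$,
\[ e^{-C(1+r/t)}\int_{U_r}\T_{(1-r)t}f\diff\m\le\m(U_r)\T_tf(z)\le e^{C(1+r/t)}\int_{U_r}\T_{(1+r)t}f\diff\m . \]
By (i), all limit points of $t_k\log\T_{t_k}f(x_k)$ lie between
\[ -Cr-\frac{\dd(\overline U_r,\supp f)^2}{2(1-r)}\qquad\text{and}\qquad Cr-\frac{\dd(\overline U_r,\supp f)^2}{2(1+r)} . \]
Letting $r\to0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Fin}\,{\rm(iii)}]
Centre the chart at $y$, and fix a small $r>0$. Let $f\in L^2(\m)$ be a probability density supported in $U_r$. For large $j$, put
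\[ b:=\one_{U_{4r}},\qquad\Sigma:=\overline U_{3r}\setminus U_{2r},\qquad u_t:=\T_t^jf,\qquad w_t:=\T_t^jb . \]
The positive constants $c_r,C_r$ below are independent of $f$ and $j$.

Extended by $0$ to negative times, $u$ is a weak solution on $(-1,3)\times(U_{4r}\setminus\overline U_r)$. By \eqref{eq:H} in small balls and $\int u_t\diff\m\le1$, it is bounded on each compact subset of this region independently of $f$ and $j$. Together with the Caccioppoli inequality, this gives
\begin{equation}\label{eq:shell}
u\le C_r\ \text{ on }(0,1]\times\Sigma,\qquad\int_0^1\!\!\int_\Sigma|\mathrm du_t|^2\diff\m\diff t\le C_r .
\end{equation}
Similarly, $w$ extended by $1$ to negative times is a weak solution on $(-1,3)\times U_{4r}$. Thus $w\ge c_r$ on $(0,1]\times\Sigma$ by \eqref{eq:H}.

After enlarging $C_r$, we therefore have $u\le C_rw$ on $(0,1]\times\Sigma$. Hence
\[ \zeta_t:=(u_t-C_rw_t)^+\one_{\Omega_j\setminus U_{2r}} \]
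belongs to $H^1_0(\Omega_j)$ for $0<t\le1$, and $\zeta_0=0$. Test the equations for $u$ and $C_rw$ with $\zeta_t$. The monotonicity of the Legendre transform gives $\frac{\mathrm d}{\mathrm dt}\|\zeta_t\|_2^2\le0$, so $\zeta_t=0$. Letting $j\to\infty$, we obtain
\begin{equation}\label{eq:kup}
\T_tf\le C_r\T_tb\quad\text{outside }U_{2r},\quad0<t\le1 .
\end{equation}

Next, test the equation for $u$ with a cut-off function supported in $U_{3r}$ and equal to $1$ on $U_{2r}$. By \eqref{eq:shell},
\[ \int_{U_{3r}}u_s\diff\m\ge1-C_r\sqrt s\ge\frac12 \]
for all $s$ below a threshold depending only on $r$. For such $s$, \eqref{eq:H} gives $u_{2s}\ge c_re^{-Cr^2/s}b$. Take $s=rt$, apply the comparison principle and homogeneity, and let $j\to\infty$. This yields, for small $t$ and uniformly in $f$,
\begin{equation}\label{eq:klow}
\T_tf\ge c_re^{-Cr/t}\,\T_{(1-2r)t}b\quad\text{on }M .
\end{equation}

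For large $k$, both \eqref{eq:kup} and \eqref{eq:klow} apply to $f_k$. By \eqref{eq:klow} and (ii) for the fixed function $b$,
\[ \liminf_{k\to\infty}t_k\log\T_{t_k}f_k(x_k)\ge-Cr-\frac{\dd(x,\overline U_{4r})^2}{2(1-2r)} . \]
If $x\ne y$ and $r$ is small, then \eqref{eq:kup} and (ii) show that the upper limit is at most $-\dd(x,\overline U_{4r})^2/2$. If $x=y$, it is at most $0$ by \eqref{eq:ultra}. Letting $r\to0$ completes the proof.
\end{proof}

For $f_k$ as in (iii), the mass bound and \eqref{eq:H} show that the functions $\T_tf_k(x)$ are locally uniformly bounded on $(0,\infty)\times M$. By the H\"older estimates and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly. Thus heat kernels exist. Given $t_k\downarrow0$, $x_k\to x$ and $y_k\to y$, we can approximate $p_{t_k}(x_k,y_k)$ as closely as we wish by $\T_{t_k}f_k(x_k)$, with $f_k$ supported within distance $1/k$ of $y_k$. Then (iii) shows that $t_k\log p_{t_k}(x_k,y_k)\to-\dd(x,y)^2/2$. This is the locally uniform version of \eqref{eq:V} stated in the introduction.

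\subsection{Further problems}
Two questions are not settled here. First, the linearity of $\F$ in (E1) is automatic for even forms, and it can be avoided on Finsler manifolds by exhaustion. We do not know whether Theorem~\ref{t:main} holds for every abstract form whose domain is only a dense convex cone. Second, although all heat kernels on a Finsler manifold have the same short-time asymptotics, we have not proved that the heat kernel is unique.

\end{document}
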